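\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\mft}{{\mathfrak t}}
\newcommand{\IC}{{\mathbf{IC}}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{From weighted moment graphs to intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braden and MacPherson computed the intersection cohomology of a variety with a torus action from its moment graph. They assumed that the fixed points are attractive, that there are finitely many one-dimensional orbits, and that the strata are affine spaces. We give a construction which works under much weaker hypotheses; for instance, the torus can be one-dimensional. Its input is the poset of strata, weighted by equivariant multiplicities. It treats Schubert varieties, toric varieties and arrangement Schubert varieties by one procedure, which answers a question of Braden and Proudfoot. We give a necessary and sufficient condition for it to compute intersection cohomology, and show that without this condition the input does not determine the intersection cohomology.
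\end{abstract}

\maketitle

\section{Statement of the main results}

We consider a class of torus actions (\S\ref{assumptions}) which contains the one studied by Braden and MacPherson \cite{BM}, but in which invariant curves can move in families and strata need not contain fixed points. In place of their moment graph we use a graph weighted by equivariant multiplicities (\S\ref{graphs}). The weights define \emph{residues} (\S\ref{residues}), and from the residues we build a sheaf $\cM$ (\S\ref{construction}). The main theorem (\S\ref{results}) says exactly when $\cM$ computes the local and global intersection cohomology.

\subsection{Assumptions on the variety}\label{assumptions}

Let a torus $T$ act on an irreducible complex variety $X$. Cohomology has complex coefficients. The intersection complex $\IC$ of $X$ is normalized to lie in degree $0$ on the smooth locus, and $IH^*(X)_x$ is its stalk cohomology at $x$. We always assume the following two conditions.

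\begin{enumerate}
\item[(A)] $X$ is a finite disjoint union of smooth, connected, locally closed, $T$-invariant subvarieties $C_x$, called strata, on which the cohomology sheaves of $\IC$ are locally constant. Each stratum is labeled by one of its points $x$. The set $\cV$ of these points is partially ordered so that $X_y:=\ol{C_y}$ is contained in $\bigcup_{x\le y}C_x$.
\item[(B)] For each $x\in\cV$, the inclusion $Tx\subset C_x$ induces an isomorphism on cohomology. If $T_x$ is the identity component of the stabilizer of $x$, then near $x$ the fixed locus $X^{T_x}$ is contained in $C_x$.
\end{enumerate}

Call $X$ \emph{cellular} if $X^T$ is finite and the $C_x$ form a $T$-invariant Whitney stratification by affine spaces. Each stratum then has exactly one fixed point, since its Euler characteristic is $1$. So (A) and (B) hold, with $\cV=X^T$ and the closure order.

The third condition does not involve $T$.
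\begin{enumerate}
\item[(C)] Each $x\in \cV$ has a Zariski open neighborhood $U$ for which $IH^*(U)\to IH^*(X)_x$ is surjective.
\end{enumerate}
It holds at $x$ if $x$ has an affine neighborhood $U$ which is contracted to $x$ by \emph{some} action of $\C^*$, for then the map is an isomorphism. This action need not come from $T$ or extend to $X$. The condition is also preserved by taking the product with a smooth variety.

The varieties of \cite{BM} are cellular, have finitely many one-dimensional orbits, and are contracted near each fixed point by a subtorus of $T$. So they satisfy (A)--(C). Further examples are given in \S\ref{examples}.

\subsection{Weighted moment graphs}\label{graphs}

Let $\mft$ and $\mft_x$ be the Lie algebras of $T$ and $T_x$. Put $A=\Sym(\mft^*)$, with $\mft^*$ in degree $2$, and let $A_x$ be its quotient $\Sym(\mft_x^*)$. Let $Q_x$ be the graded ring obtained from $A_x$ by inverting all nonzero homogeneous elements. Write $c_x$ for the codimension of $C_x$.

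After tensoring with $Q_x$, the $T_x$-equivariant local homology of $X$ at $x$ is free of rank one, generated by the fundamental class of $C_x$ (see \S\ref{localization}). So the equation
\[[X_y]=e_{xy}\,[C_x]\]
in this module defines an element $e_{xy}\in Q_x$ of degree $2(c_y-c_x)$. We have $e_{xx}=1$, and $e_{xy}=0$ unless $x\le y$. If $X$ is cellular, $e_{xy}$ is the equivariant multiplicity \cite{Bri} of $X_y$ at $x$, divided by that of $C_x$.

The \emph{weighted moment graph} of $X$ has the poset $\cV$ as its set of vertices. The vertex $x$ carries the number $c_x$ and the quotient ring $A_x$. Each pair $x<y$ is joined by an edge of weight $e_{xy}$.

\subsection{Residues}\label{residues}

Call $\cU\subset\cV$ \emph{open} if $x\in\cU$ and $x\le y$ imply $y\in\cU$. Then $X_\cU=\bigcup_{x\in\cU}C_x$ is open in $X$. We abbreviate the open sets $\{y\mid y>x\}$ and $\{y\mid y\ge x\}$ by ${>}x$ and ${\ge}x$.

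Let $\cZ(\cU)\subset\bigoplus_{y\in\cU}Q_y$ be the $A$-submodule generated by the vectors $e_{\bullet z}=(e_{yz})_{y\in\cU}$ for $z\in\cU$.

\begin{prop}\label{res}
For each $x\in \cV$ there is a well-defined homomorphism
\[\res_x\colon\cZ({>}x)\to Q_x/A_x,\qquad
\sum_{z>x}a_ze_{\bullet z}\mapsto\sum_{z>x}a_ze_{xz}\quad(a_z\in A).\]
\end{prop}

This is clear if $X$ is cellular, since the $e_{\bullet z}$ are then a basis. The general case is proved in \S\ref{localization}. Because the matrix $(e_{xy})$ is unitriangular, adding one vertex at a time shows that a vector $f=(f_y)_{y\in\cU}$ lies in $\cZ(\cU)$ if and only if
\begin{equation}\label{cycle}
f|_{>x}\in\cZ({>}x)\ \text{ and }\ f_x\equiv\res_x(f|_{>x})\bmod A_x
\quad\text{for all }x\in\cU.
\end{equation}

\subsection{Construction of the sheaf $\cM$}\label{construction}

For a graded $A$-module $N$, put $\ol N=N\otimes_A\C$. A projective cover of a finitely generated graded $A_x$-module $N$ is a map $P\to N$ from a free graded $A_x$-module which induces an isomorphism $\ol P\to\ol N$.

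By descending induction on $x$ we construct free graded $A_x$-modules $M_x$, together with symmetric bilinear forms
\[\langle\ ,\ \rangle_x\colon M_x\times M_x\to Q_x\]
of degree $-2c_x$. At the same time we construct modules of sections $\cM(\cU)\subset\bigoplus_{y\in\cU}M_y$ such that
\begin{equation}\label{product}
\langle s,t\rangle:=(\langle s_y,t_y\rangle_y)_{y\in\cU}\ \text{ lies in }\cZ(\cU)
\quad\text{for all }s,t\in\cM(\cU).
\end{equation}

The dense stratum gives the largest vertex $x_0$. Put $M_{x_0}=A_{x_0}$, with the form given by multiplication. Now let $x\neq x_0$, and suppose everything is defined above $x$.

\begin{enumerate}
\item Define a form on $\cM({>}x)$, with values in $Q_x/A_x$, by
\[b_x(s,t)=\res_x\langle s,t\rangle.\]
Let $M_{\partial x}$ be the quotient of $\cM({>}x)$ by the radical of $b_x$. It is an $A_x$-module.
\item Let $M_x\to M_{\partial x}$ be a projective cover over $A_x$. If $M_x$ is not generated in degrees $<c_x$, stop.
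\item Let $\langle\ ,\ \rangle_x$ be the lift of $b_x$ to a $Q_x$-valued form on $M_x$ of degree $-2c_x$. There is exactly one such lift. Indeed, its values on a homogeneous basis have negative degree, and $Q_x\to Q_x/A_x$ is bijective in negative degrees.
\end{enumerate}

A vector $s\in\bigoplus_{y\in\cU}M_y$ is declared to lie in $\cM(\cU)$ if, for every $x\in\cU\setminus\{x_0\}$, the restriction $s|_{>x}$ lies in $\cM({>}x)$ and has the same image in $M_{\partial x}$ as $s_x$. Property \eqref{product} then follows from \eqref{cycle}. We say that the construction \emph{succeeds} if it never stops at step (2).

\subsection{The main results}\label{results}

\begin{thm}\label{main}
Suppose $X$ satisfies {\rm(A)} and {\rm(B)}. If {\rm(C)} holds, then the construction succeeds, and the following are true.
\begin{enumerate}
\item[(a)] There are canonical isomorphisms $IH^*_{T_x}(X)_x\cong M_x$. Under them, restriction to the points of $\cU$ gives an isomorphism
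\[IH_T^*(X_\cU)\cong\cM(\cU)\]
for every open $\cU$. In particular $IH^*_T(X)\cong\cM(\cV)$. The ring $H^*_T(X)$ acts through its restriction maps to the rings $A_x$.
\item[(b)] $IH^*(X)_x\cong\ol{M_x}$ for all $x\in\cV$.
\item[(c)] If $X$ is complete or cellular, then $\cM(\cV)$ is free over $A$, and $IH^*(X)\cong\ol{\cM(\cV)}$.
\end{enumerate}
Conversely, if the construction succeeds and isomorphisms as in {\rm(a)} exist, then {\rm(C)} holds.
\end{thm}

For complete cellular varieties, all the information that is needed is contained in ordinary equivariant cohomology.

\begin{thm}\label{ring}
Let $X$ be complete and cellular, and assume {\rm(C)}. Then the subring $H^*_T(X)\subset\bigoplus_{x\in X^T}A$ and the numbers $\dim C_x$ determine the local and global, equivariant and ordinary intersection cohomology of $X$, with their module structures.
\end{thm}

If there are finitely many one-dimensional orbits, this subring can be read from the usual moment graph \cite{GKM}. In that case we recover the main theorem of \cite{BM}, with attractiveness replaced by the weakest possible hypothesis.

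\begin{thm}\label{gkm}
Let $X$ be complete and cellular, with finitely many one-dimensional orbits. Then Theorem \ref{main}{\rm(a)} is true of the stalks and sections of the canonical sheaf of \cite[\S1.4]{BM} if and only if {\rm(C)} holds. In that case they coincide with the modules $M_x$ and $\cM(\cU)$.
\end{thm}

One would like to dispense with (C), perhaps by using some other construction. This is impossible.

\begin{thm}\label{counter}
There are projective cellular threefolds $X$ and $X'$, with $T=\C^*$, which have the same weighted moment graph and the same equivariant cohomology ring, such that $X'$ is rationally smooth while $IH^1(X)_x\ne0$ at a fixed point $x$.
\end{thm}

We do not know whether (C) is automatic in the situation of Theorem \ref{gkm}. We also make no claim about weighted graphs which do not come from varieties.

\subsection{Remarks on the proof}

The plan of descending through the strata, and taking a projective cover of a boundary module at each one, comes from \cite{BM} and from Bernstein and Lunts \cite{BeL}. Our use of the weight filtration also follows \cite{BM}. The difficulty in this plan is to decide which classes on $X_{>x}$ vanish on the link of $C_x$.

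In \cite{BM} they are the classes which vanish on the one-dimensional orbits leaving $x$. Fiebig and Williamson \cite{FW} extended this to parity sheaves with other coefficients, still with attractive fixed points and finitely many one-dimensional orbits. Different rules are known for toric varieties \cite{BBFK,BrL} and for arrangement Schubert varieties \cite{BHMPW,BP}. Braden and Proudfoot \cite[\S4.3]{BP} compare the three cases, using strata like those in (B). They point out that each rule depends on the geometry of its own family, and they ask for a unified one. Step (1) of \S\ref{construction} is such a rule.

The rule comes from duality. The equivariant intersection cohomology of the link carries a nondegenerate linking form with values in $Q_x/A_x$. By (C), every class on the link comes from $X_{>x}$. So the classes which vanish on the link make up the radical of the pulled-back form. This form can be computed without knowing the link: the product of two intersection cohomology classes is an ordinary homology class, and hence a combination of the classes $[X_z]$.

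Several of the ingredients are familiar in special cases. Equivariant multiplicities detect rational smoothness of Schubert varieties by a theorem of Kumar \cite{Ku}, and the forms $\langle\ ,\ \rangle_x$ correspond to the local intersection forms studied by Williamson \cite{W}. For Betti numbers alone, Proudfoot \cite{P} treats the three families together by counting points. The recent work on combinatorial invariance \cite{OAI,GGZZ} shows that the local Betti numbers of Schubert varieties in full flag varieties depend only on the poset. Theorem \ref{main} constructs the groups themselves, and uses no Coxeter group.

\subsection{Computing the weights}\label{weights}

Suppose $X$ is cellular. Write $z\lessdot y$ if $z<y$ and $c_z=c_y+1$. Let $\cL$ be an equivariant line bundle on $X$, and let $\mu(x)\in\mft^*$ be the restriction of $c_1^T(\cL)$ to $x$. Up to scalars, $\cL$ has a unique nowhere vanishing section on $C_y$. Write its divisor on $X_y$ as $\sum_{z\lessdot y}m_{zy}[X_z]$.

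\begin{prop}\label{chain}
If $\mu(x)\ne\mu(y)$ whenever $x<y$, then
\[e_{xy}=\sum_{x=z_0\lessdot\dots\lessdot z_k=y}\ \prod_{i=1}^k
\frac{m_{z_{i-1}z_i}}{\mu(x)-\mu(z_i)}.\]
\end{prop}

This is the usual iteration of a Chevalley formula; compare \cite{GT,Kn}. The hypothesis holds, for example, if $X$ is projective, $\cL$ is ample, and the strata are the attracting sets of a one-parameter subgroup of $T$. The input to Theorem \ref{main} is then just the Hasse diagram of $\cV$, placed in $\mft^*$ by the moment map, with an integer on each edge.

For cellular $X$ we can also replace $T$ by a generic one-parameter subgroup. Then $A=\C[h]$, and step (1) amounts to finding the kernels of matrices of numbers.

\section{Schubert varieties and other examples}\label{examples}

\subsection{Schubert varieties}\label{schubert}

A Schubert variety in a finite or affine flag variety satisfies (C). It is cellular for any subtorus with finitely many fixed points, and the $m_{zy}$ are the Chevalley coefficients.

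Take the Schubert divisor in the Grassmannian of planes in $\C^4$, which is a cone over a quadric surface. Its vertices are $o<v<a,b<w$. For the principal one-parameter subgroup and the Pl\"ucker line bundle, we can take $\mu(x)=-(\dim C_x)h$, and every $m_{zy}$ is $1$. So $e_{xy}=1/h$ if $x\lessdot y$, and
\[e_{vw}=\frac1{h^2},\qquad e_{oa}=e_{ob}=\frac1{2h^2},\qquad e_{ow}=\frac1{3h^3}.\]
At each $x\ne o$ the construction gives $M_x=A$ and $\langle1,1\rangle_x=h^{-c_x}$. The module $\cM({>}o)$ consists of the vectors $(s_w,s_a,s_b,s_v)$ with
\[s_a\equiv s_b\equiv s_w \bmod h,\qquad s_v\equiv s_a+s_b-s_w\bmod h^2.\]
The form on it is
\[b_o(s,t)=h^{-3}\left(\tfrac13s_wt_w-\tfrac12s_at_a-\tfrac12s_bt_b+s_vt_v\right).\]
In degree $2$ we have the basis $(h,h,h,h)$, $(0,h,0,h)$, $(0,0,h,h)$, with Gram matrix
\[\frac1{6h}\begin{pmatrix}2&3&3\\3&3&6\\3&6&3\end{pmatrix}.\]
This has rank two. So $M_o$ has one generator in degree $0$ and one in degree $2$, as it should.

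\subsection{Arrangement Schubert varieties}

Let $V\subset\C^E$ be a linear subspace contained in no coordinate hyperplane, and let $X$ be its closure in $(\PP^1)^E$. The additive group $V$ acts on $X$. Its orbits are affine spaces
\[C_F=\{p\in X\mid p_i\ne\infty\iff i\in F\},\]
one for each flat $F$ of the matroid of $V$ (see \cite{BP}). So $X$ is cellular for the scaling action of $T=\C^*$. If $\dim X>1$, there are infinitely many one-dimensional orbits.

The projection $X_{\ge F}\to C_F$ to the coordinates in $F$ is $V$-equivariant. Hence $X_{\ge F}$ is the product of $C_F$ with the fiber over $0$. The open subset of this fiber where $p_i\neq0$ for all $i\notin F$ is affine, and is contracted by inverse scaling. So (C) holds.

For $\cL=\mathcal O(1,\dots,1)$ we can take $\mu(F)=-|F|h$. We have $m_{FG}=|G\setminus F|$, because each coordinate in $G\setminus F$ has a simple pole along $C_F$ in $X_G$.

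\subsection{Toric varieties}

Let $X$ be a normal toric variety, stratified by its orbits. The orbit $O_\sigma$ of a cone $\sigma$ has an open neighborhood $O_\sigma\times N_\sigma$, where $N_\sigma$ is an affine toric variety for the stabilizer of $O_\sigma$, and is contracted to its unique fixed point. So (A)--(C) hold. The weights are the equivariant multiplicities of the orbit closures in the varieties $N_\sigma$.

\subsection{Two threefolds with the same graph}

We now prove Theorem \ref{counter}. Let $X\subset\PP^4$ be the hypersurface
\[u^9+za^8+z^3b^6+z^8t=0,\]
and let $\C^*$ act on $(z:a:b:t:u)$ with weights $(0,9,12,72,8)$. Let $X'$ be the weighted projective space $\PP(1,1,9,9)$, and let $\C^*$ act on its coordinates $(z:a:b:t)$ with weights $(0,1,12,72)$. Divide each variety into the pieces
\begin{gather*}
C_3=\{z\ne0\},\qquad C_2=\{z=0,\ a\ne0\},\\
C_1=\{z=a=0,\ b\ne0\},\qquad C_0=\{z=a=b=0\}.
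\end{gather*}
On $X$, the equation $z=0$ forces $u=0$, and where $z\neq0$ we can solve for $t$. So in both varieties $C_k\cong\C^k$, and $C_k$ contains a single fixed point $p_k$.

Both varieties are smooth along $C_2$, and the Whitney conditions always hold at a zero-dimensional stratum. So to verify the Whitney conditions it is enough to show that each stratification is locally a product along $C_1$. For $X'$, the chart $b\ne0$ is the product of the $t$-line with a cyclic quotient of $\C^2$. For $X$, put $b=1$. Near a point of $C_1$ define
\[g=(1+z^5t)^{1/24},\qquad \tilde z=zg^8,\qquad \tilde a=a/g.\]
In the analytic coordinates $(\tilde z,\tilde a,u,t)$, the stratified space $X$ is the product of the $t$-line with the surface
\[N=\{u^9+\tilde z\tilde a^8+\tilde z^3=0\}\subset\C^3.\]
Thus $X$ and $X'$ are cellular.

Take $\cL=\mathcal O(1)$ on $X$ and $\cL=\mathcal O(9)$ on $X'$. On $C_3,\dots,C_0$ these bundles are trivialized by $z,a,b,t$ and by $z^9,a^9,b,t$ respectively. In both cases these sections have weights $0,9,12,72$, and $(m_{23},m_{12},m_{01})=(9,1,1)$. (For $X'$, note that the surface $z=0$ is a projective plane with coordinates $a^9,b,t$.) By Proposition \ref{chain}, the weighted moment graphs agree. The products of the weights on $C_3,C_2,C_1$ are $864$, $189$, $60$ in both cases. So by formula \eqref{inverse} below, the equivariant cohomology rings agree too.

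The variety $X'$ has quotient singularities, so it is rationally smooth. The surface $N$ is quasihomogeneous with an isolated singularity, so $IH^1(X)_{p_1}=H^1(N\setminus\{0\})$. The map $(u^3:\tilde a^4:\tilde z)$ is a dominant morphism from $N\setminus\{0\}$ to the smooth plane cubic $y_0^3+y_2y_1^2+y_2^3=0$. A dominant morphism of smooth irreducible varieties is injective on $H^1$. Hence $IH^1(X)_{p_1}\ne0$. \qed

\medskip
The local constancy in (A) cannot be omitted from Theorem \ref{main} either. In the quadric cone of \S\ref{schubert}, divide the line $X_v$ into cells the other way, so that the vertex of the cone lies in the one-dimensional cell. All the other assumptions still hold. But this cell has codimension $2$, and the stalk at the vertex has a generator in degree $2$, which the construction cannot produce.

\section{Equivariant intersection cohomology}

\subsection{Conventions}\label{conventions}

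We work in the constructible equivariant derived category $D^b_T(X)$ of \cite{BeL}. For an equivariant complex $\bF$, the module $H^*_T(\bF)$ is free if and only if $H_T^*(\bF)\to H^*(\bF)$ is surjective, and then $H^*(\bF)=\ol{H_T^*(\bF)}$. This follows from the Gysin sequence and the Leray--Hirsch theorem.

Let $\omega$ be the dualizing complex of $X$, shifted to lie in degree $0$ on the smooth locus. Its equivariant cohomology is equivariant Borel--Moore homology, and $[X_y]$ lies in $H^{2c_y}_T(X,\omega)$. Multiplication on the smooth locus extends to a pairing $\IC\otimes\IC\to\omega$. By Verdier duality, this pairing induces an isomorphism $\IC\cong R\mathcal Hom(\IC,\omega)$.

Fix $x\in\cV$, and let $i\colon C_x\to X$ be the inclusion. For $\bF\in D^b_T(X)$ put
\[S_x(\bF)=H^*_{T_x}(\{x\},\bF),\qquad K_x(\bF)=H^*_T(C_x,i^!\bF).\]
Thus $S_x(\IC)=IH^*_{T_x}(X)_x$. A class on an invariant neighborhood of $x$ has a \emph{germ} in $S_x(\bF)$. The morphism $i^!\to i^*$ gives a map $\iota\colon K_x(\bF)\to S_x(\bF)$. By (B), restriction to $x$ gives an isomorphism
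\begin{equation}\label{stratum}
H_T^*(C_x)\cong H_T^*(Tx)\cong A_x.
\end{equation}

\subsection{Localization}\label{localization}

We use the localization theorem in the following form (see \cite{GKM}). If a torus $H$ acts on a variety $O$, then the zero set of the kernel of $H^*_H(\mathrm{pt})\to H^*_H(O)$ is contained in the union of the finitely many Lie algebras of stabilizers. An element of this kernel acts by zero on every object of $D^b_H(O)$, and so also on its direct images and their stalks.

\begin{lemma}\label{loc}
Suppose $i^!\bF$ is a direct sum of shifts of the constant sheaf. Then $\iota$ is injective, and it becomes an isomorphism after tensoring with $Q_x$. If $x$ is minimal in an open set $\cU$, and $\cU'=\cU\setminus\{x\}$, then the sequence
\[0\to K_x(\bF)\to H_T^*(X_\cU,\bF)\to H_T^*(X_{\cU'},\bF)\to0\]
is exact.
\end{lemma}

\begin{proof}
By \eqref{stratum}, $K_x(\bF)$ is a free $A_x$-module, and it equals the $T_x$-equivariant cohomology of the stalk of $i^!\bF$ at $x$. By (B), $x$ has a $T_x$-invariant open neighborhood $V\subset X_{\ge x}$ such that $V\setminus C_x$ has no $T_x$-fixed points. Let $j\colon V\setminus C_x\to V$ be the inclusion. Near $x$, the cone of $i^!\bF\to i^*\bF$ is $i^*j_*j^*\bF$, and this is killed by a nonzero homogeneous element of $A_x$. So $\iota\otimes Q_x$ is an isomorphism. Since $K_x(\bF)$ is free, $\iota$ is injective.

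The map $\iota$ factors through $K_x(\bF)\to H^*_T(X_\cU,\bF)$, so the latter is injective too. Hence the long exact sequence of the pair $(X_\cU,X_{\cU'})$ breaks into short ones.
\end{proof}

In the situation of the lemma we regard $K_x(\bF)$ as a submodule of $S_x(\bF)$. Extending a class from $X_{>x}$ to $X_{\ge x}$ and taking its germ gives a well-defined map
\[\phi_x\colon H_T^*(X_{>x},\bF)\to S_x(\bF)/K_x(\bF).\]
The exact sequence then identifies $H^*_T(X_\cU,\bF)$ with
\begin{equation}\label{glue}
\{(s,m)\in H^*_T(X_{\cU'},\bF)\oplus S_x(\bF)\mid
\phi_x(s|_{X_{>x}})=m+K_x(\bF)\}.
\end{equation}

The lemma applies to $\omega$, since $i^!\omega=\C_{C_x}[-2c_x]$. We get $K_x(\omega)=A_x[C_x]$ and $S_x(\omega)\otimes Q_x=Q_x[C_x]$, as claimed in \S\ref{graphs}. For a homology class $\gamma$ defined near $x$, write the image of its germ in this module as $\gamma_x[C_x]$, with $\gamma_x\in Q_x$.

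\begin{proof}[Proof of Proposition \ref{res}]
Apply the exact sequence for $\omega$ repeatedly, and recall that $A\to A_x$ is onto. We find that $H_T^*(X_\cU,\omega)$ is generated over $A$ by the classes $[X_z]$ with $z\in\cU$, and that $\gamma\mapsto(\gamma_y)_{y\in\cU}$ is injective on it. So this map identifies $H_T^*(X_\cU,\omega)$ with $\cZ(\cU)$.

Suppose $\sum_{z>x}a_ze_{\bullet z}=0$ in $\cZ({>}x)$. Then the class $\sum_{z>x} a_z[X_z]$ on $X_{\ge x}$ vanishes on $X_{>x}$, so it lies in $A_x[C_x]$. This says that $\sum_{z>x} a_ze_{xz}\in A_x$.
\end{proof}

The same argument shows that
\begin{equation}\label{georesidue}
\gamma_x\equiv\res_x\bigl((\gamma_y)_{y>x}\bigr)\bmod A_x
\quad\text{for all }\gamma\in H^*_T(X_{\ge x},\omega).
\end{equation}

\subsection{The weight filtration}

We need three consequences of Saito's theory \cite{S}; see also \cite[\S3.4]{BM}. Let $Y$ be an irreducible variety.
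\begin{itemize}
\item Restriction to open sets and to stalks, and smooth pullback, are strictly compatible with the weight filtration $W$ on intersection cohomology.
\item The stalks $IH^k(Y)_y$ have weights $\le k$. So does $IH^k(Y)$ if $Y$ is complete.
\item If $Y'\subset Y$ is Zariski open, then $W_kIH^k(Y)\to W_kIH^k(Y')$ is onto.
\end{itemize}

\begin{lemma}\label{onto}
The image of $IH^k_T(X)\to IH^k(X)$ contains $W_kIH^k(X)$. If {\rm(C)} holds, then $IH^*_T(X)\to IH^*(X)_x$ is onto for all $x\in\cV$.
\end{lemma}

\begin{proof}
Write $T=(\C^*)^r$. Let $E=(\C^m\setminus\{0\})^r$ with $m$ large compared to $k$, and put $Y=(X\times E)/T$. The first map in the lemma is the pullback $IH^k(Y)\to IH^k(X\times E)$. Now $X\times E$ is Zariski open in the vector bundle $(X\times E\times\C^r)/T$ over $Y$. So this pullback is onto on $W_k$.

Let $U$ be as in (C). The map $W_kIH^k(X)\to W_kIH^k(U)$ is onto. By strictness, $W_kIH^k(U)$ maps onto $W_kIH^k(X)_x=IH^k(X)_x$.
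\end{proof}

\subsection{The local calculation}

Put $S_x=S_x(\IC)$ and $K_x=K_x(\IC)$. The pairing $\IC\otimes\IC\to\omega$ gives a product $S_x\times S_x\to S_x(\omega)$. Define a $Q_x$-valued form of degree $-2c_x$ on $S_x$ by the equation
\[m\cdot m'=(m,m')_x\,[C_x]\quad\text{in }S_x(\omega)\otimes Q_x.\]

\begin{prop}\label{local}
Assume {\rm(C)}.
\begin{enumerate}
\item[(a)] The complexes $i^*\IC$ and $i^!\IC$ are direct sums of shifts of the constant sheaf. The $A_x$-module $S_x$ is free, $\ol{S_x}=IH^*(X)_x$, and $IH_T^*(X)\to S_x$ is onto.
\item[(b)] If $x\ne x_0$, then $S_x$ is generated in degrees $<c_x$, and $K_x$ vanishes in degrees $\le c_x$.
\item[(c)] $K_x=\{m\in S_x\mid (S_x,m)_x\subset A_x\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{onto}, there are classes in $IH^*_T(X)$, of degrees $d_1,\dots,d_l$, which restrict to a basis of $IH^*(X)_x$. They define a morphism
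\[\bigoplus_j\C_{C_x}[-d_j]\to i^*\IC\]
in $D^b_T(C_x)$ which is an isomorphism at $x$. Both sides have locally constant cohomology and $C_x$ is connected, so it is an isomorphism. Duality gives
\begin{equation}\label{dual}
i^!\IC\cong R\mathcal Hom(i^*\IC,i^!\omega)\cong\bigoplus_j\C_{C_x}[d_j-2c_x].
\end{equation}
This proves (a). If $x\ne x_0$, the support condition for $\IC$ gives $d_j<c_x$. Then $2c_x-d_j>c_x$, which proves (b).

The first isomorphism in \eqref{dual} is adjoint to the product with supports $i^*\IC\otimes i^!\IC\to i^!\omega$. Under $i^!\to i^*$, this product is compatible with the one which defines $(\ ,\ )_x$. So by \eqref{stratum} and \eqref{dual}, the map $m\mapsto(\,\cdot\,,m)_x$ is an isomorphism from $K_x$ to $\Hom_{A_x}(S_x,A_x)$.

By Lemma \ref{loc}, $K_x\otimes Q_x=S_x\otimes Q_x$. Hence the form is nondegenerate over $Q_x$. If $m\in S_x$ and $(S_x,m)_x\subset A_x$, then $m$ defines the same functional as some $m'\in K_x$, and so $m=m'$. This proves (c).
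\end{proof}

\section{Proofs}

\subsection{The main theorem}\label{mainproof}

Assume (C). We show by descending induction that the construction does not stop at $x$, and that there is a canonical isomorphism $M_x\cong S_x$ taking $\langle\ ,\ \rangle_x$ to $(\ ,\ )_x$. At the same time we show that germs identify $IH^*_T(X_\cU)$ with $\cM(\cU)$, for every open set $\cU$ of vertices already treated. At $x_0$ this follows from \eqref{stratum}, since $C_{x_0}$ is smooth and open.

Let $x\ne x_0$, and suppose all vertices above $x$ have been treated. By Proposition \ref{local}(a), Lemma \ref{loc} applies to $\IC$, and the map
\[\phi_x\colon\cM({>}x)=IH^*_T(X_{>x})\to S_x/K_x\]
is onto. Take $s,t\in\cM({>}x)$, and extend them to classes $\tilde s,\tilde t$ on $X_{\ge x}$. Their product $\gamma$ lies in $H_T^*(X_{\ge x},\omega)$. By induction $\gamma_y=\langle s_y,t_y\rangle_y$ for $y>x$, while $\gamma_x=(\tilde s_x,\tilde t_x)_x$. So \eqref{georesidue} gives
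\begin{equation}\label{key}
b_x(s,t)\equiv(\tilde s_x,\tilde t_x)_x\bmod A_x.
\end{equation}
As $\tilde s$ varies, its germ $\tilde s_x$ runs over all of $S_x$. By Proposition \ref{local}(c), it follows that $t$ is in the radical of $b_x$ exactly when $\tilde t_x\in K_x$. Thus the radical is $\ker\phi_x$, and
\[M_{\partial x}\cong S_x/K_x.\]

By Proposition \ref{local}(b), $K_x$ maps to zero in $\ol{S_x}$. So $S_x\to S_x/K_x$ is a projective cover, and there is an isomorphism $M_x\to S_x$ over $M_{\partial x}$. In particular $M_x$ is generated in degrees $<c_x$, and the construction does not stop. The isomorphism is unique, since $K_x$ vanishes in those degrees.

By \eqref{key}, the form $(\ ,\ )_x$ lifts $b_x$. It has degree $-2c_x$, so it equals $\langle\ ,\ \rangle_x$. Finally, if $x$ is minimal in $\cU$, then the description \eqref{glue} of $IH^*_T(X_\cU)$ is the same as the definition of $\cM(\cU)$. This completes the induction.

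Taking germs is compatible with the action of $H_T^*(X)$, so part (a) of the theorem follows. Part (b) is contained in Proposition \ref{local}(a). If $X$ is cellular, then $IH^*_T(X)$ is an iterated extension of the free $A$-modules $K_x$. If $X$ is complete, then $IH^*_T(X)\to IH^*(X)$ is onto by Lemma \ref{onto}. In either case (c) follows from \S\ref{conventions}.

For the converse, suppose the construction succeeds. Then $\cM(\cV)\to M_x$ is onto for every $x$. Indeed, an element of $M_x$ extends to a section on ${\ge}x$, because $\cM({>}x)\to M_{\partial x}$ is onto. It then extends over the remaining vertices $y$ one at a time, because the maps $M_y\to M_{\partial y}$ are onto. So if isomorphisms as in (a) exist, then $IH^*_T(X)\to S_x$ is onto and $S_x$ is free. By \S\ref{conventions}, $S_x\to IH^*(X)_x$ is onto as well. The composite factors through $IH^*(X)$, so (C) holds with $U=X$. \qed

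\subsection{Recovering the weights}

\begin{proof}[Proof of Proposition \ref{chain}]
The nowhere vanishing section of $\cL$ on $C_y$ is a $T$-eigenvector. It becomes invariant when $\cL$ is twisted by the character which makes the fiber at $y$ trivial. Therefore
\[(c_1^T(\cL)-\mu(y))\cap[X_y]=\sum_{z\lessdot y}m_{zy}[X_z].\]
Taking germs at $x$ gives $(\mu(x)-\mu(y))e_{xy}=\sum_{z\lessdot y}e_{xz}m_{zy}$. The formula follows by induction on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Put $d_x=\dim C_x$. Let $\varepsilon_x\in A$ be the product of the tangent weights of $C_x$ at $x$; it is nonzero because $x$ is an isolated fixed point. Since $X$ is complete and paved by affine spaces, $H^*_T(X)$ has an $A$-basis $\{\xi^z\}$ dual to the classes $[X_z]$, with $\deg\xi^z=2d_z$.

The germ of the point class $[x]$ at $x$ is $\varepsilon_x[C_x]$. So after localization $[X_y]=\sum_x\varepsilon_x^{-1}e_{xy}[x]$. Pairing with $\xi^z$ shows that
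\begin{equation}\label{inverse}
\bigl(\xi^z(x)/\varepsilon_x\bigr)_{z,x}\ \text{ is the inverse of the matrix }\ (e_{xy})_{x,y}.
\end{equation}
This step does not use (C). It implies that $\xi^z(x)=0$ unless $z\le x$, and that $\xi^x(x)=\varepsilon_x$.

Up to a scalar, $\xi^z$ is the only class of degree $2d_z$ which vanishes at all $x\ne z$ with $d_x\le d_z$. To see this, write such a class as $\sum a_y\xi^y$, where $d_y\le d_z$. If $a_y\ne0$ for some $y\ne z$, choose such a $y$ with $d_y$ minimal. The value of the class at $y$ is then $a_y\varepsilon_y\ne0$, a contradiction.

So the given data determine each $\xi^z$ up to a factor $\kappa_z\in\C^*$. By \eqref{inverse}, they determine the weights up to a substitution $e_{xy}\mapsto\kappa_xe_{xy}/\kappa_y$. Such a substitution multiplies $b_x$ and $\langle\ ,\ \rangle_x$ by $\kappa_x/\kappa_{x_0}$, and changes none of the modules in \S\ref{construction}.

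As for the order on $\cV$, condition (A) allows us to use the one in which $x<y$ means $d_x<d_y$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Finitely many one-dimensional orbits}

We prove Theorem \ref{gkm}. First we check that the moment graph of \cite{BM} is defined without attractiveness. Let $L\subset C_y$ be a one-dimensional orbit. Let $T_L$ be the identity component of its stabilizer, and let $V_L\subset\mft^*$ be the annihilator of the Lie algebra of $T_L$.

The fixed locus of $T_L$ in $C_y$ is a smooth affine curve, and it is acyclic by the localization theorem. So it is an affine line, equal to $L\cup\{y\}$. The other limit point of $L$ is therefore a vertex $x<y$. Let $U_x$ be the set of orbits joining $x$ to a larger vertex.

The construction in \cite{BM} has the same form as ours, except that it divides $\cM({>}x)$ by the kernel of the map
\[\psi_x\colon\cM({>}x)\to\bigoplus_{L\in U_x}M_{y(L)}/V_LM_{y(L)},\]
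where $y(L)$ is the upper vertex of $L$. The argument for the converse in \S\ref{mainproof} applies to it unchanged, so (C) is necessary. Now assume (C). It remains to prove that $\ker\psi_x=\ker\phi_x$.

Let $j\colon X_{>x}\to X_{\ge x}$ be the inclusion. Since $K_x\to S_x$ is injective, the equivariant stalk cohomology of $j_*j^*\IC$ at $x$ is $S_x/K_x$, and $\phi_x$ is the germ map. Let $Y\subset X_{>x}$ be the union of the orbits of dimension at most one. Near $x$, it consists of one end of each $L\in U_x$. So restriction to $Y$ gives a map
\[\beta\colon S_x/K_x\to\bigoplus_{L\in U_x}H^*_T(L,\IC)
=\bigoplus_{L\in U_x}M_{y(L)}/V_LM_{y(L)},\]
where the equality comes from Proposition \ref{local}(a). We have $\psi_x=\beta\phi_x$.

Let $k$ be the inclusion of $X_{>x}\setminus Y$ in $X_{>x}$. Then $\ker\beta$ is a quotient of the equivariant stalk cohomology of $j_*k_!k^*j^*\IC$ at $x$. By the localization theorem, it is supported in codimension at least two in $\mft$.

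On the other hand, $S_x/K_x$ has projective dimension at most one, because $S_x$ and $K_x$ are free. By the Auslander--Buchsbaum formula, its associated primes have height at most one. So $\ker\beta=0$. \qed

\end{document}
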